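\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\reg}{\mathrm{reg}}
\renewcommand{\tilde}{\widetilde}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A Calabi--Yau theorem for locally conformally\\[2mm] hyperk\"ahler manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
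\end{center}

\begin{abstract}
Let $M$ be a compact complex manifold of dimension at least $4$ containing a non-separating strongly pseudoconvex hypersurface, for instance a Vaisman manifold or an LCK manifold with potential. Suppose that $M$ has a non-degenerate holomorphic $2$-form with values in a line bundle. The form need not be closed, and the bundle need not be flat. We prove that the universal covering of $M$ is the cone over a compact $3$-Sasakian manifold, and that a finite cyclic covering of $M$ deforms to a locally conformally hyperk\"ahler manifold. Verbitsky's vanishing theorems follow under these purely holomorphic assumptions. We also prove that, in dimension at least $3$, a manifold with such a hypersurface and with $c_1=0$ embeds in a Hopf manifold.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

By the theorems of Yau and Beauville \cite{Be1}, a compact K\"ahler manifold with a holomorphic symplectic form has a hyperk\"ahler metric. This reduces compact hyperk\"ahler geometry to complex geometry. We prove a conformal counterpart of this result.

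\subsection{Twisted symplectic forms and shells, definitions and examples}

A compact hypercomplex manifold is {\bf locally conformally hyperk\"ahler} (LCHK) if its universal covering has a hyperk\"ahler metric on which the deck group acts by homotheties. Verbitsky \cite{V} showed that an LCHK manifold which is not hyperk\"ahler has no holomorphic forms, has $H^i(\OO)=0$ for $i>1$, and has $b_1=1$. He deduced that it is a quotient of the cone over a $3$-Sasakian manifold. These results start from the metric. We ask which complex manifolds carry such a metric.

The holomorphic symplectic form of the covering descends to a form with values in a line bundle. The following notion retains only its non-degeneracy.

\begin{definition}
Let $M$ be a complex manifold and $N$ a holomorphic line bundle on $M$. A {\bf twisted symplectic form} is an everywhere non-degenerate section $\sigma\in H^0(M,\Omega^2_M\otimes N)$. No differential equation is imposed on $\sigma$.
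\end{definition}

The role of the K\"ahler assumption is played by the following condition, which goes back to Kato \cite{K1,K2}.

\begin{definition}
A {\bf shell} in a compact connected complex manifold $M$ is a compact, connected, strongly pseudoconvex real hypersurface $S\subset M$ such that $M\setminus S$ is connected.
\end{definition}

Here is the main example. An {\bf algebraic cone} is a normal affine variety $C$ with a point $0$, such that $C^\circ:=C\setminus 0$ is smooth and some $\C^*$-action has positive weights on the ideal of $0$. Suppose that $C\subset\C^k$ is invariant under a linear automorphism $\gamma$ with all eigenvalues of modulus $<1$. We call $C^\circ/\langle\gamma\rangle$ a {\bf cone quotient}. In dimension at least $3$, the cone quotients are exactly the compact locally conformally K\"ahler (LCK) manifolds with potential \cite{OV1,OV2}. They include the Vaisman manifolds, and hence the non-K\"ahler LCHK manifolds. Choose a Hermitian norm with $\|\gamma\|<1$. A general sphere centered at $0$ then cuts out a shell.

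The class of manifolds with a shell is much wider. It contains the Kato manifolds \cite{K1} and is closed under blowing up points. Its members need not be LCK.

\subsection{The Calabi--Yau theorem and the structure theorem}

We call a compact complex manifold {\bf weakly LCHK} if its universal covering has a hyperk\"ahler metric, K\"ahler for the given complex structure $I$, on which the deck group acts by homotheties. The deck group is allowed to rotate $J$ and $K$.

\begin{theorem}\label{main}
Let $M$ be a compact complex manifold of dimension $n=2m\ge4$ with a shell. Suppose that $M$ has a twisted symplectic form with values in $N$. Then:
\begin{description}
\item[(i)] The universal covering of $M$ is biholomorphic to the cone over a compact $3$-Sasakian manifold. The manifold $M$ is LCK with potential, $N$ is flat, and $M$ has a closed $N$-valued symplectic form.
\item[(ii)] The manifold $M$ deforms, through manifolds satisfying the same assumptions, to a weakly LCHK manifold.
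\item[(iii)] The class $c_1(N)\in H^2(M,\Z)$ has finite order $d$, and a cyclic covering of $M$ of degree $d$ deforms to an LCHK manifold.
\item[(iv)] If $H^0(M,N)=0$, then $M$ itself is weakly LCHK.
\end{description}
\end{theorem}
\begin{proof} See Subsection \ref{proofmain}. \end{proof}

Neither the deformation nor the covering can be omitted, and the theorem is false for $n=2$ (Section \ref{examples}). We do not know whether every non-K\"ahler compact LCK manifold of dimension at least $4$ with a twisted symplectic form has a shell.

The K\"ahler case was settled by Istrati \cite{Is}: a compact K\"ahler manifold of dimension at least $4$ with a twisted symplectic form has a finite cyclic covering which is hyperk\"ahler. Ornea and Otiman \cite{OO} characterized LCHK metrics among LCK metrics by means of a $(2,0)$-form tied to the given metric. Twisted symplectic forms in LCK geometry are discussed among the open questions of \cite[\S47.6]{OV3}.

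\subsection{The vanishing theorem}

The conclusions of \cite[Theorem 1.1]{V} hold without any metric.

\begin{theorem}\label{vanishing}
Let $M$ be as in Theorem \ref{main}. Then:
\begin{description}
\item[(i)] $H^0(M,\Omega^p_M)=0$ for $p>0$.
\item[(ii)] $\dim H^1(M,\OO_M)=1$, and $H^i(M,\OO_M)=0$ for $i>1$.
\item[(iii)] The group $\pi_1(M)$ has a finite normal subgroup with quotient $\Z$. In particular, $b_1(M)=1$.
\end{description}
\end{theorem}
\begin{proof} See Subsection \ref{proofvan}. \end{proof}

\subsection{Manifolds with a shell and vanishing first Chern class}

The first step towards Theorem \ref{main} is a general result, with no symplectic form in its statement.

\begin{theorem}\label{c1}
Let $M$ be a compact complex manifold of dimension $n\ge3$ with a shell. Suppose that either $c_1(M)=0$ in $H^2(M,\R)$, or $n\ge4$ and $c_1(M)\in H^2(M,\C)$ is represented by a closed holomorphic $2$-form. Then $M$ is a cone quotient. Thus $M$ is LCK with potential and embeds in a linear Hopf manifold.
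\end{theorem}
\begin{proof} See Subsection \ref{proofc1}. \end{proof}

In particular, every manifold of dimension at least $3$ with a shell and with $b_2=0$ is LCK with potential.

The argument runs as follows. A shell determines a bimeromorphic contraction of an isolated singularity (Section \ref{shells}). The assumption on $c_1$ forces this contraction to preserve discrepancies, and we deduce that it is invertible (Section \ref{discr}). The singularity is then a cone. A twisted symplectic form makes the base of this cone Fano, and can be replaced by a closed form (Section \ref{forms}).

At this point we apply Odaka's theorem \cite{Od}, which extends the work of Namikawa and Odaka \cite{NO}: a symplectic singularity is the vertex of a hyperk\"ahler cone. This is the source of the metric; we solve no Monge--Amp\`ere equation here. It remains to make the metric compatible with the deck group (Sections \ref{metric} and \ref{structure}).

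\section{The contraction associated with a shell}\label{shells}

In this Section we adapt the construction of Kato \cite{K1,K2} and Dloussky \cite{Dl}. Let $M$ have dimension $n\ge3$, and let $S\subset M$ be a shell.

The Levi form co-orients $S$. Let $\hat M\to M$ be the infinite cyclic covering dual to $S$. It is the union of copies $W_i$, $i\in\Z$, of $M$ cut along $S$, with $\partial W_i=S_i\cup S_{i+1}$. We number them so that $W_i$ lies on the pseudoconvex side of $S_i$. Let $\gamma$ be the deck transformation with $\gamma(W_i)=W_{i+1}$, and let $U$ be the interior of $\bigcup_{i\ge0}W_i$.

By the theorem of Rossi and Andreotti--Siu \cite{Ro,AS}, a thin collar of $S_0$ in $U$ is the complement of a compact set in a normal Stein space $Y$ with finitely many singular points. By Hartogs' theorem, $Y$ and the collar have the same holomorphic functions, so $Y$ is unique. Adding a collar on the other side of $S_0$ shows that $Y$ is relatively compact in a larger Stein space.

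Glue $Y$ along $S_k$, by means of $\gamma^k$, to $(W_0\cup\dots\cup W_{k-1})\setminus S_0$. Denote the result by $Y_k$, and the inclusion of the glued copy by $\iota_k:Y\to Y_k$. The space $Y_k$ is strongly pseudoconvex. Its Remmert reduction is a normal Stein filling of the same collar, hence equals $Y$. This gives a proper map
\[ \pi_k:Y_k\longrightarrow Y \]
with connected fibers, which is an isomorphism over the complement of a finite set. Put
\[ F:=\pi_1\circ\iota_1:Y\longrightarrow Y. \]
By analytic continuation from the collar, the maps $\pi_k$ glue to a map $q:U\to Y$, and
\begin{equation}\label{qF}
q\circ\gamma=F\circ q,\qquad \pi_k\circ\iota_k=F^k .
\end{equation}

\begin{claim}\label{contr}
The sets $F^k(Y)$ shrink to a point $y\in Y$, and $F(y)=y$.
\end{claim}
\begin{proof}
The closure $Q$ of $F(Y)$ is compact. The set $Q_\infty=\bigcap_kF^k(Q)$ satisfies $F(Q_\infty)=Q_\infty$. By Montel's theorem, a subsequence of the $F^k$ converges to a holomorphic map $\Phi$ with $\Phi(Y)\subset Q_\infty=\Phi(Q_\infty)$. For each $f\in\OO(Y)$, the function $|f\circ\Phi|$ attains its maximum on $Q_\infty$. Hence $\Phi$ is constant, and $Q_\infty$ is a point.
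\end{proof}

Over the complement of the closure of $F^k(Y)$, the maps $q$ and $\pi_k$ coincide. This has the following consequence.

\begin{claim}\label{open}
The map $q$ is a proper modification over $Y\setminus y$. It is an isomorphism over $Y\setminus B$, where $B$ contains $y$ and the singular points of $Y$, and $B\setminus y$ is closed and discrete in $Y\setminus y$. In particular, $Y\setminus B$ and $Y_k\setminus\iota_k(B)$ are identified with open subsets of $\hat M$. \qed
\end{claim}

In general $F$ is not invertible at $y$. For example, it is not invertible for a minimal Kato surface with $b_2>0$.

\section{Discrepancies and the first Chern class}\label{discr}

In this Section we prove Theorem \ref{c1}. We keep the notation of Section \ref{shells}. Let $\rho$ be a closed holomorphic $2$-form on $M$ which represents $c_1(K_M)$, with $\rho=0$ if $n=3$.

We study the action of $F$ on divisorial valuations. For surface singularities, this approach is developed in \cite{GR}.

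\subsection{The discrepancy function}

By Hartogs' theorem for reflexive sheaves, $\rho$ extends from the collar to $Y_\reg$. Its pullback by $q$ is the lift of $\rho$ to $U$.

By a {\bf model} we mean a resolution $V\to Y$ which is an isomorphism over the complement of a finite set. Holomorphic $p$-forms on the smooth part of an $n$-dimensional normal isolated singularity extend to any resolution when $p\le n-2$ \cite{SS}. Therefore $\rho$ is a closed holomorphic form on each model. Put
\[ \kappa_V:=c_1(K_V)-[\rho]\in H^2(V,\C). \]

The class $c_1(K)-[\rho]$ vanishes on every open subset of $\hat M$. Removing a closed discrete set from a manifold of real dimension at least $6$ does not change $H^2$. By Claim \ref{open},
\begin{equation}\label{zero}
c_1(K)-[\rho]=0\quad\text{on }Y_\reg\text{ and on }(Y_k)_\reg .
\end{equation}
The exact sequence of cohomology with supports gives $\kappa_V=\sum r_i[E_i]$, where the $E_i$ are the exceptional prime divisors of $V\to Y$. Their classes are linearly independent by the negativity lemma. We define
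\[ a(E_i):=\operatorname{Re}r_i . \]

If $\nu:V'\to V$ is a map of models, then $\kappa_{V'}=\nu^*\kappa_V+[K_{V'/V}]$. Hence $a(E)$ depends only on the valuation $v=\ord_E$, and we write $a(v)$. Moreover, for every model $V$,
\begin{equation}\label{aformula}
1+a(v)=A_V(v)+\sum_i a(E_i)\,v(E_i),
\end{equation}
where $A_V(v)\ge1$ is the log discrepancy of $v$ over the manifold $V$.

Below, a {\bf divisor over $z\in Y$} is an exceptional prime divisor on some model which is mapped to $z$. We identify it with its valuation. Gluing this model into $Y_k$ turns a divisor $v$ over $z$ into a divisor $F^k_*v$ over $F^k(z)$. By \eqref{qF}, we have $(F^k_*v)(g)=v(g\circ F^k)$.

\begin{lemma}\label{crepant}
\begin{description}
\item[(i)] $a(F^k_*v)=a(v)$ for all $v$ and $k$.
\item[(ii)] $a(D)=0$ for every compact prime divisor $D\subset Y_k$.
\item[(iii)] If $a(v)<0$, then $v$ lies over $y$, and for each $k$ there is a divisor $u_k$ over $y$ with $v=F^k_*u_k$.
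\end{description}
\end{lemma}
\begin{proof}
Choose a model $V_0\to Y$ which is an isomorphism over $Y_\reg$. Glue it into $Y_k$ in place of $\iota_k(Y)$, and call the result $V_k$. Then $V_k\to Y_k$ is an isomorphism over $(Y_k)_\reg$, and $V_k\to Y$ is a model.

By \eqref{zero}, $\kappa_{V_k}$ is a combination of the exceptional divisors of the glued copy of $V_0$. This proves (ii). Restricting to this copy, we see that the coefficients are those of $\kappa_{V_0}$. Now (i) follows from \eqref{aformula}.

If the center of $v$ on $Y_k$ is not a singular point, then \eqref{aformula} gives $a(v)=A_{V_k}(v)-1\ge0$. Thus $a(v)<0$ implies that $v=F^k_*u_k$ for some divisor $u_k$. In particular, $v$ lies over a point of $F^k(Y)$ for every $k$, that is, over $y$. Since $a(u_k)=a(v)<0$, the same is true of $u_k$.
\end{proof}

\subsection{Invertibility of the contraction}

Let $\m$ be the maximal ideal of $\OO_{Y,y}$. Fix a model $\mu:V\to Y$ such that
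\[ \m\cdot\OO_V=\OO_V\Big(-\sum b_iE_i\Big),\qquad b_i\ge1, \]
where the $E_i$ now denote the components of $\mu^{-1}(y)$, and have simple normal crossings. For $v$ over $y$, only these divisors contribute to \eqref{aformula}.

We need a version of Izumi's inequality; compare \cite{Li}.

\begin{lemma}\label{izumi}
There is a constant $c$ such that $v(g)\le cA_V(v)$ for all divisors $v$ over $y$ and all $g\in\m\setminus\m^2$.
\end{lemma}
\begin{proof}
By Izumi's theorem \cite{Iz}, the numbers $d_i=\ord_{E_i}g$ are bounded for $g\in\m\setminus\m^2$. Regard $g\circ\mu$ as a section of $\OO_V(-\sum d_jE_j)$. Its restriction to each $E_i$ is a non-zero section of one of finitely many line bundles on a compact manifold. The vanishing orders of such sections are bounded.

Hence $\ord_x(g\circ\mu)\le c$ for all $x\in\mu^{-1}(y)$, with $c$ independent of $g$ and $x$. On a manifold one has $v(f)\le A_V(v)\ord_xf$, where $x$ is a general point of the center of $v$. The lemma follows.
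\end{proof}

\begin{proposition}\label{invertible}
The germ of $F$ at $y$ is an automorphism of $(Y,y)$.
\end{proposition}
\begin{proof}
It suffices to show that $F^*$ is bijective on $\m/\m^2$. Indeed, $F$ is then a closed embedding of an irreducible germ into itself.

Suppose that $F^*$ has a kernel on $\m/\m^2$. Fix a divisor $v$ over $y$, and put $v_k=F^k_*v$. For each $l\ge2$, the generalized kernel of $F^*$ on $\m/\m^l$ maps onto the generalized kernel on $\m/\m^2$. So there are $k$ and $g\in\m\setminus\m^2$ with $g\circ F^k\in\m^l$. Then $v_k(g)\ge l$. By Lemma \ref{izumi},
\begin{equation}\label{unbounded}
\sup_kA_V(v_k)=\infty .
\end{equation}
On the other hand, \eqref{aformula} and Lemma \ref{crepant} (i) give
\begin{equation}\label{Avk}
A_V(v_k)=1+a(v)-\sum_ia(E_i)\,v_k(E_i).
\end{equation}
If all $a(E_i)\ge0$, this contradicts \eqref{unbounded}.

Suppose that $a(E_1)<0$. We claim that $F^*$ is not nilpotent on $\m/\m^2$. Otherwise $(F^e)^*\m\subset\m^2$ for some $e$, and $(F^{je})^*\m\subset\m^{2^j}$ for all $j$. By Lemma \ref{crepant} (iii), $\ord_{E_1}=F^{je}_*u_{je}$ with $u_{je}$ over $y$. This gives $b_1\ge2^j$ for all $j$, which is absurd.

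Consequently, for each $k$ there is $h_k\in\m$ with $h_k\circ F^k\notin\m^2$. Applying Lemma \ref{izumi} to the fixed divisor $v$, we find
\[ \sum_iv_k(E_i)\le\sum_i b_iv_k(E_i)=v_k(\m)\le v(h_k\circ F^k)\le cA_V(v). \]
The right-hand side of \eqref{Avk} is therefore bounded. This again contradicts \eqref{unbounded}.
\end{proof}

\subsection{Proof of Theorem \ref{c1}}\label{proofc1}

By Proposition \ref{invertible}, $\iota_k(y)$ is an isolated point of the connected fiber $\pi_k^{-1}(y)$. Hence it is the whole fiber, and $q^{-1}(y)$ is empty.

Next, $q$ is an isomorphism over $Y_\reg\setminus y$. Otherwise, by purity of the exceptional locus over a smooth point, some compact divisor $D\subset Y_k$ is contracted to a smooth point of $Y$. Formula \eqref{aformula}, applied to the model $V_0$, gives $a(D)\ge1$. This contradicts Lemma \ref{crepant} (ii).

Thus, for large $k$, the map $q$ identifies $\gamma^k(U)$ with a punctured neighbourhood of $y$, and conjugates $\gamma$ to $F$. In other words, $M$ is the orbit space of a contracting automorphism of a normal isolated singularity.

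Such an orbit space is a cone quotient \cite{OV1,OV2}; see also \cite{Mo}. We recall the argument. The operator $F^*$ is compact, with spectral radius $<1$, on the Banach space of bounded holomorphic functions on $Y$ vanishing at $y$. This space maps onto $\m/\m^2$, where $F^*$ is invertible. So a finite sum of root spaces with non-zero eigenvalues maps onto $\m/\m^2$. These functions embed $(Y,y)$ in a vector space on which $F$ acts as a linear contraction. The ideal of the image is invariant under the Zariski closure of the group generated by this contraction. This closure contains a copy of $\C^*$ with positive weights. Hence the ideal is generated by weighted homogeneous polynomials, and defines the required cone. \qed

\section{Twisted symplectic forms on cones}\label{forms}

From now on, $M$ and $\sigma$ satisfy the assumptions of Theorem \ref{main}. We regard $\sigma$ as an embedding of $N^{-1}$ into $\Omega^2_M$. Taking the $m$-th exterior power gives $K_M\cong N^{-m}$.

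\subsection{The Lee connection}

The following construction is also the starting point of \cite{Is}. Let $s$ be a local generator of $N^{-1}\subset\Omega^2_M$. Multiplication by $s^{m-1}$ is an isomorphism $\Omega^1_M\to\Omega^{n-1}_M$. Since $m\ge2$, there is a unique holomorphic $1$-form $\lambda_s$ with
\[ d(s^{m-1})=(m-1)\,\lambda_s\wedge s^{m-1}. \]
It satisfies $\lambda_{fs}=\lambda_s+df/f$. Thus $\nabla s=\lambda_s\otimes s$ defines a holomorphic connection on $N^{-1}$, and hence on $K_M$. The curvature is a closed holomorphic $2$-form, so Theorem \ref{c1} applies.

\begin{corollary}
The manifold $M$ is a cone quotient $C^\circ/\langle\gamma\rangle$. \qed
\end{corollary}

Let $H$ be the Zariski closure of $\langle\gamma\rangle$ in the ambient linear group. It is a commutative algebraic group acting on $C$. Fix a subgroup $\C^*\subset H$ with positive weights, and let $\xi$ be its generating holomorphic vector field. The next observation is used in \cite{OV4} for Vaisman manifolds.

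\begin{claim}\label{invariant}
The lift to $C^\circ$ of any holomorphic tensor field on $M$ is $H$-invariant.
\end{claim}
\begin{proof}
The lift extends to a section of a reflexive $H$-equivariant coherent sheaf $\mathcal F$ on $C$. The group $H$ acts algebraically on each $\mathcal F/\m_0^l\mathcal F$, where $\m_0$ is the ideal of the vertex. A vector fixed by $\gamma$ is therefore fixed by $H$. Now apply Krull's intersection theorem.
\end{proof}

The tensor $s^{\otimes m}/s^{\wedge m}$ does not depend on $s$, and it determines the subbundle $N^{-1}\subset\Omega^2$. Hence this subbundle and its connection are $H$-invariant on $C^\circ$.

\subsection{The base of the cone is Fano}

Let $Z=C^\circ/\C^*$, regarded as a projective orbifold of dimension $n-1$. Let $L$ be the ample orbibundle whose sections are the functions of weight $1$. All bundles and forms on $Z$ are understood in the orbifold sense. Hodge theory and the Kodaira--Akizuki--Nakano theorem hold in this setting, with the usual proofs \cite{Ba}.

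The $\C^*$-invariant $p$-forms on $C^\circ$ are the sections of a bundle $\mathcal A^p$ on $Z$, and there is an exact sequence
\begin{equation}\label{atiyah}
0\longrightarrow\Omega^p_Z\longrightarrow\mathcal A^p\stackrel{i_\xi}{\longrightarrow}\Omega^{p-1}_Z\longrightarrow0 .
\end{equation}
Its connecting homomorphism is, up to a non-zero constant, multiplication by $c_1(L)$. The equivariant bundle $N$ descends to a bundle $N_Z$. Since $\mathcal A^n=K_Z$, we have $K_Z\cong N_Z^{-m}$.

\begin{proposition}\label{fano}
We have $c_1(N_Z)=w\,c_1(L)$ for a rational number $w>0$. Therefore $Z$ is Fano, and $G:=\pi_1(C^\circ)$ is finite.
\end{proposition}
\begin{proof}
Over an orbifold chart $\Delta$ of $Z$, the space $C^\circ$ becomes $\Delta\times\C^*$, with fiber coordinate $t$. Choose a $\C^*$-invariant generator $s$ of $N^{-1}$. The function $\lambda_s(\xi)$ is invariant and independent of this choice. It is thus a holomorphic function on $Z$, that is, a constant $c$.

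The forms $\lambda_s-c\,dt/t$ descend to the charts. Their differences express the cocycle $d\log(s/s')$ as $c\,d\log(t/t')$ plus a coboundary. Hence $c_1(N_Z)=w\,c_1(L)$ in $H^1(Z,\Omega^1_Z)\subset H^2(Z,\C)$ for some constant $w$. Both classes are rational, and so is $w$.

The form $\eta=i_\xi\sigma$ is a nowhere vanishing section of $\Omega^1_Z\otimes N_Z$. Since $\dim Z\ge3$, the Akizuki--Nakano theorem excludes $w<0$.

Suppose that $w=0$. Then $N_Z$ is unitary flat. By the hard Lefschetz theorem, multiplication by $c_1(L)$ is injective on $H^0(Z,\Omega^1_Z\otimes N_Z)$. But $\eta$ lifts to the section $\sigma$ of $\mathcal A^2\otimes N_Z$, so \eqref{atiyah} gives $c_1(L)\cup\eta=0$. This contradiction shows that $w>0$.

The link of $C$ is now a Sasakian manifold whose basic first Chern class is a positive multiple of the transverse K\"ahler class. It has a metric of positive Ricci curvature \cite{BGN}. By Myers' theorem, $G$ is finite.
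\end{proof}

Let $\tilde C$ be the normalization of $C$ in the universal covering of $C^\circ$. It is an algebraic cone, and $\tilde C^\circ$ is the universal covering of $M$. Let $\tilde H$ be the group of all lifts of elements of $H$. It is an extension of $H$ by $G$, and it contains $\Gamma:=\pi_1(M)$.

All commutators in $\tilde H$ lie in the finite group $G$. Hence every connected subgroup of $\tilde H$ is central. This applies to the lifted copy of $\C^*$, whose generator we again call $\xi$. It follows that $\tilde H$ is an algebraic group of graded automorphisms of $\OO(\tilde C)$. Let $\tilde Z$ and $\tilde L$ be the quotient orbifold and its ample bundle.

The orbifold $\tilde Z$ is simply connected, so its numerically trivial line bundles are trivial. By Proposition \ref{fano}, a positive power of $N_{\tilde Z}$ is a positive power of $\tilde L$. Extracting a root on the simply connected manifold $\tilde C^\circ$, we obtain a homogeneous generator of $N^{-1}$. This is a non-degenerate holomorphic $2$-form $\tilde\sigma$ on $\tilde C^\circ$ with
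\[ \Lie_\xi\tilde\sigma=\ell\,\tilde\sigma,\qquad \ell\in\Z^{>0}. \]
A nowhere vanishing homogeneous function on $\tilde C^\circ$ is constant. Hence there is a character $\chi:\tilde H\to\C^*$ such that
\begin{equation}\label{chi}
h^*\tilde\sigma=\chi(h)\,\tilde\sigma,\qquad h\in\tilde H .
\end{equation}
In particular, $N$ is flat. Its sections over $M$ are the holomorphic functions $f$ on $\tilde C^\circ$ with $h^*f=\chi(h)f$ for all $h\in\Gamma$.

\subsection{Construction of a closed form}

We use the following observation of Beauville \cite{Be3}.

\begin{lemma}\label{split}
Suppose that the tangent bundle of a complex orbifold is a holomorphic direct sum $P\oplus Q$, with $Q$ of rank $r$. Then $c_1(Q)^{r+1}=0$ in $H^{r+1}(\Omega^{r+1})$.
\end{lemma}
\begin{proof}
The formula $\nabla_xz=\mathrm{pr}_Q[x,z]$ defines a holomorphic connection on $Q$ along $P$. Therefore $c_1(Q)\in H^1(\Omega^1)$ comes from $H^1(Q^*)$. It remains to note that $\Lambda^{r+1}Q^*=0$.
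\end{proof}

\begin{proposition}\label{closed}
The closed form $\omega:=\ell^{-1}d(i_\xi\tilde\sigma)$ is non-degenerate on $\tilde C^\circ$. It satisfies $h^*\omega=\chi(h)\omega$ for all $h\in\tilde H$.
\end{proposition}
\begin{proof}
The second statement holds because $\xi$ is central. By Cartan's formula, $i_\xi\omega=i_\xi\tilde\sigma$. Define an endomorphism $A$ of $T\tilde C^\circ$ by $\omega(x,\cdot)=\tilde\sigma(Ax,\cdot)$. Then $A\xi=\xi$. Moreover, $A$ is $\C^*$-invariant and self-adjoint with respect to $\tilde\sigma$.

The coefficients of its characteristic polynomial are holomorphic functions on $\tilde Z$, hence constants. We obtain a $\tilde\sigma$-orthogonal decomposition into invariant holomorphic subbundles
\[ T\tilde C^\circ=T'\oplus T'', \]
where $A$ is invertible on $T'$ and nilpotent on $T''$. Both ranks are even and $\xi\in T'$, so $T''$ has rank $2k\le n-2$. The decomposition descends to
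\[ T\tilde Z=(T'/\langle\xi\rangle)\oplus T''. \]

The form $\tilde\sigma^k$ identifies $\det T''$ with $\tilde L^{k\ell}$. Lemma \ref{split} gives $(k\ell\,c_1(\tilde L))^{2k+1}=0$. But $\tilde L$ is ample and $2k+1\le\dim\tilde Z$. Hence $k=0$.
\end{proof}

Since $n\ge4$, the form $\omega$ extends to a resolution of $\tilde C$ \cite{SS}. Thus $(\tilde C,0)$ is a symplectic singularity in the sense of \cite{Be2}.

\section{An invariant hyperk\"ahler metric on the cone}\label{metric}

In this Section we construct a hyperk\"ahler cone metric on $\tilde C$ which is adapted to the reductive part of $\tilde H$.

The commutative group $H$ is the product of a diagonalizable group and a unipotent group. The diagonalizable group is the product of its maximal compact subgroup and a real vector group. Vector groups lift uniquely to connected subgroups of $\tilde H$. We obtain
\begin{equation}\label{jordan}
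\tilde H=H_c\times H_+\times H_u .
\end{equation}
Here $H_c$ is compact and contains $G$, the group $H_+$ is a real vector group acting with positive eigenvalues, and $H_u$ is unipotent. The last two factors are central. The algebraic group $H_s:=H_c\times H_+$ contains our $\C^*$, and $H_c$ is Zariski dense in $H_s$.

\subsection{Results on Ricci-flat cones}

Consider an algebraic cone $C_0$ with a Ricci-flat K\"ahler cone metric. Its holomorphic Euler field $\mathcal E$ is the $(1,0)$-part of $r\partial_r$. It grades $\OO(C_0)$. The lowest weight of a function defines a valuation $v_{\mathcal E}$. We use three known results.

\begin{theorem}[Odaka, {\cite[Corollary 1.4]{Od}}]\label{odaka}
The analytic germ of a symplectic singularity is isomorphic to the germ at the vertex of an affine cone $C_0$ whose smooth locus has a hyperk\"ahler cone metric. The Euler field of this metric belongs to an algebraic torus acting on $C_0$.
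\end{theorem}

If the singularity is isolated, the link is a compact $3$-Sasakian manifold. Its Reeb field is part of an $SU(2)$-action, so $\mathcal E$ generates a $\C^*$-action. We denote this action by $\delta(s)$, $s\in\C^*$. It multiplies the metric by $|s|^2$.

\begin{theorem}[Li--Xu \cite{LX}, Xu--Zhuang \cite{XZ}]\label{minimizer}
The valuation $v_{\mathcal E}$ of a Ricci-flat K\"ahler cone minimizes the normalized volume of the vertex. For any klt singularity, the minimizer is unique up to scaling.
\end{theorem}

The normalized volume of a divisorial valuation depends only on the completed local ring. The same holds for the minimal normalized volume.

\begin{theorem}[\cite{BM,NS}, see also {\cite[Appendix]{DS}}]\label{unique}
The automorphisms of $C_0$ preserving $\mathcal E$ act transitively on the set of Ricci-flat K\"ahler cone metrics with Euler field $\mathcal E$. Every compact group of such automorphisms preserves one of these metrics.
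\end{theorem}

\subsection{An invariant Euler field}

\begin{proposition}\label{euler}
The manifold $\tilde C^\circ$ has an $H_c$-invariant hyperk\"ahler cone metric whose $\C^*$-action $\delta$ is algebraic and commutes with $H_s$.
\end{proposition}
\begin{proof}
By Proposition \ref{closed} and Theorem \ref{odaka}, we may identify the completed local ring $R$ of $(\tilde C,0)$ with that of a hyperk\"ahler cone $C_0$. The valuation $v=v_{\mathcal E}$ is divisorial. By Theorem \ref{minimizer}, it is preserved up to scaling by $H_s$. Since its value on the maximal ideal does not change, it is preserved exactly.

Thus $H_s$ preserves the filtration $R_j=\{f:v(f)\ge j\}$, whose associated graded ring is $\OO(C_0)$. The derivation $\mathcal E$ preserves this filtration and acts on $\gr_jR$ as multiplication by $j$. The same is true of its average
\[ \mathcal E':=\int_{H_c}h\,\mathcal E\,h^{-1}\,dh, \]
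which we compute on each finite-dimensional quotient $R/R_j$. It follows that $\mathcal E'$ is diagonalizable on these quotients. An eigenvector in $R$ with eigenvalue $j$ has valuation $j$.

The derivation $\mathcal E'$ commutes with $H_c$, and hence with its Zariski closure $H_s$. In particular, it preserves the weight spaces of $\xi$ in $R$. These are finite-dimensional, and their sum is $\OO(\tilde C)$. Therefore $\mathcal E'$ defines a grading of $\OO(\tilde C)$, and
\[ \OO(\tilde C)\cong\gr R\cong\OO(C_0) \]
as graded rings.

Transport the metric of $C_0$ by this isomorphism. Its Euler field becomes $\mathcal E'$, which commutes with $H_s$. By Theorem \ref{unique}, we can replace it by an isometric $H_c$-invariant metric with the same Euler field.
\end{proof}

We denote this metric by $g$, and its Euler field again by $\mathcal E$.

\subsection{The parallel part of the form}

\begin{proposition}\label{parallel}
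There is a parallel holomorphic symplectic form $\Omega$ on $\tilde C^\circ$ with
\[ \delta(s)^*\Omega=s^2\Omega,\qquad h^*\Omega=\chi(h)\Omega\quad(h\in H_s). \]
The metric in Proposition \ref{euler} can be chosen so that $\Omega=\omega_J+\sqrt{-1}\,\omega_K$ for a hyperk\"ahler structure $(g,I,J,K)$.
\end{proposition}
\begin{proof}
Decompose $\tilde\sigma=\sum_j\sigma_j$ according to the weights of $\delta$. Since $\delta$ commutes with $H_s$, each $\sigma_j$ satisfies \eqref{chi} for $h\in H_s$. Apply \eqref{atiyah} and the Akizuki--Nakano theorem on the quotient by $\delta$. Since $2<n-1$, they give $\sigma_j=0$ for $j<0$.

The function $|\sigma_j|^2$ is homogeneous of degree $e=2(j-2)$ in the radius. As $g$ is Ricci-flat and K\"ahler, the Bochner formula reads $\Delta|\sigma_j|^2=2|\nabla\sigma_j|^2$. Integrating over the link $X$, we get
\[ e(e+2n-2)\int_X|\sigma_j|^2=2\int_X|\nabla\sigma_j|^2 . \]
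The coefficient on the left is negative for $j=0,1$ and zero for $j=2$. Hence $\sigma_0=\sigma_1=0$, and $\Omega:=\sigma_2$ is parallel.

Let $\Theta$ be a parallel holomorphic volume form; it has weight $2m$. Write $\tilde\sigma^m=f\Theta$. The function $f$ has no zeros on $\tilde C^\circ$, so $f(0)\ne0$. Comparing the terms of weight $2m$ gives $\Omega^m=f(0)\Theta$. Thus $\Omega$ is non-degenerate.

Define $J_0$ by $\operatorname{Re}\Omega=g(J_0\cdot,\cdot)$. It is parallel and skew-symmetric, and it anticommutes with $I$. The positive operator $P=(-J_0^2)^{1/2}$ does not change when $\Omega$ is multiplied by a number of modulus $1$. Hence $P$ is $H_c$-invariant.

The metric $g(P\cdot,\cdot)$ has the same Levi-Civita connection as $g$. Since $\nabla(r\partial_r)=\mathrm{Id}$, it is again a cone metric with Euler field $\mathcal E$. Together with $J=P^{-1}J_0$ and $K=IJ$, it has the required properties.
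\end{proof}

\section{The structure theorem and the vanishing theorem}\label{structure}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Part (i) follows from Theorem \ref{c1}, formula \eqref{chi}, and Propositions \ref{closed} and \ref{euler}.

The group $\Gamma$ is generated by $G$ and a lift of $\gamma$. Write this lift as $\gamma_c\gamma_+\gamma_u$ according to \eqref{jordan}. We keep $G$ fixed and move the generator along two consecutive paths:
\[ \gamma_c\,\gamma_+\,\gamma_u^{1-t},\qquad\text{then}\qquad \gamma_c\,\gamma_+^{1-t}\,\delta(e^{-t}),\qquad 0\le t\le1 . \]
Every element of these paths normalizes $G$, and acts on $G$ as $\gamma_c$ does. It also acts on a suitable finite-dimensional space of generators of the ideal of $0$ with eigenvalues of modulus $<1$. For the second path, this uses the fact that $\delta$ commutes with $H_s$.

Hence the quotients of $\tilde C^\circ$ are cone quotients. Along each path they form a holomorphic family of compact manifolds, defined for $t$ in a neighbourhood of $[0,1]$ in $\C$. All of them have twisted symplectic forms, induced by $\omega$ on the first path and by $\Omega$ on the second.

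At the endpoint, the deck group is generated by $G\subset H_c$ and $\gamma_c\delta(e^{-1})$. It acts by holomorphic homotheties of the hyperk\"ahler metric $g$. This proves (ii).

Continue along the path $\gamma_c\delta(e^{-1+\sqrt{-1}\,t})$ until the generator multiplies $\Omega$ by a positive number. Let $d$ be the order of the cyclic group $\chi(G)$. The elements of the deck group which multiply $\Omega$ by positive numbers now form a normal subgroup with quotient $\Z/d$. This subgroup preserves $I$, $J$ and $K$, so the corresponding covering is LCHK.

The order of the first Chern class of a flat line bundle equals the order of its character on the torsion subgroup of $H_1(M,\Z)$. This subgroup is the image of $G$. Hence $c_1(N)$ has order $d$, and (iii) follows.

Finally, assume that $H^0(M,N)=0$. Let $\nu$ be the holomorphic vector field generating $\gamma_u^t$. It is $\Gamma$-invariant and commutes with $\xi$. It preserves $\omega$, because $\chi$ is trivial on the unipotent group $H_u$. The function $f=\omega(\xi,\nu)$ has character $\chi$, so it is a section of $N$ and vanishes. But $df=-\ell\,i_\nu\omega$. Hence $\nu=0$, that is, $\gamma_u=1$ and $\Gamma\subset H_s$.

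Now subtract from the generator of $\gamma_+^t$ a real multiple of $\mathcal E$, chosen so that the difference $\nu'$ preserves $\Omega$. The same argument, applied to $\Omega(\mathcal E,\nu')$, gives $\nu'=0$. Thus $\gamma_+\in\delta(\R^{>0})$, and $\Gamma$ itself acts by homotheties of $g$. This proves (iv). \qed

\subsection{Proof of Theorem \ref{vanishing}}\label{proofvan}

Part (iii) follows from Proposition \ref{fano}.

By Claim \ref{invariant}, a holomorphic $p$-form on $M$ gives a section of $\mathcal A^p$ on $Z$. Since $Z$ is Fano, Kodaira vanishing and Hodge symmetry give $H^0(Z,\Omega^j_Z)=0$ for $j>0$. The connecting homomorphism of \eqref{atiyah} is injective on $H^0(Z,\OO_Z)$, because $c_1(L)\ne0$. Hence $H^0(Z,\mathcal A^p)=0$ for all $p>0$. This is (i).

Symplectic singularities are rational \cite{Be2}, so $C=\tilde C/G$ is Cohen--Macaulay. Therefore $H^i(C^\circ,\OO)=0$ for $0<i<n-1$. Consider the exact sequence of the covering $C^\circ\to M$:
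\[ \dots\to H^i(M,\OO)\to H^i(C^\circ,\OO)\xrightarrow{1-\gamma^*}H^i(C^\circ,\OO)\to H^{i+1}(M,\OO)\to\dots \]
On holomorphic functions vanishing at the vertex, $1-\gamma^*$ has the inverse $\sum_{k\ge0}(\gamma^*)^k$. It follows that $\dim H^1(M,\OO)=1$, and $H^i(M,\OO)=0$ for $2\le i\le n-2$.

By (i) and Serre duality, $H^n(M,\OO)=0$. The field $\xi$ descends to a nowhere vanishing holomorphic vector field on $M$. By Bott's theorem \cite{Bo}, all Chern numbers of $M$ vanish, and so does the Euler characteristic of $\OO_M$. This forces $H^{n-1}(M,\OO)=0$. \qed

\subsection{Elliptic bundles over projective manifolds}

When the base of the cone is smooth, one obtains a complete list. We use the recent solution of the LeBrun--Salamon conjecture \cite{OAI}: a contact Fano manifold of dimension at least $3$ is the adjoint variety of a simple Lie algebra.

\begin{corollary}
Let $L$ be an ample line bundle on a projective manifold $Z$ of dimension at least $3$. Let $M$ be the quotient of the space of non-zero vectors in $L^{-1}$ by a scalar of modulus $<1$. Then $M$ has a twisted symplectic form if and only if $Z$ is an adjoint variety and $c_1(L)$ is proportional to $c_1(Z)$.
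\end{corollary}
\begin{proof}
Here $H=\C^*$. Suppose that the form exists. By Proposition \ref{fano}, $Z$ is Fano and the two classes are proportional. The non-degeneracy of $d(i_\xi\tilde\sigma)$ in Proposition \ref{closed} means that $\eta\in H^0(Z,\Omega^1_Z\otimes N_Z)$ is a contact form. Hence $Z$ is an adjoint variety.

Conversely, under these conditions a power of $L$ is a power of the contact line bundle. Taking roots identifies the punctured total spaces of the dual bundles locally, up to roots of unity. The symplectic form of the symplectization is homogeneous, so the line it spans descends to $M$.
\end{proof}

\section{Appendix. Counterexamples}\label{examples}

The following examples show the limits of Theorem \ref{main}.

\begin{example}
The assumption $n\ge4$ is necessary. Every surface has a twisted symplectic form, with $N=K^{-1}$. A Kato surface with $b_2>0$ has a shell and non-zero Euler characteristic. So none of its finite coverings deforms to a cone quotient.
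\end{example}

\begin{example}
The shell cannot be replaced by the assumption that $M$ is not K\"ahler. The product of two primary Kodaira surfaces is holomorphically symplectic, and has $b_1=6$.
\end{example}

\begin{example}
The given form need not be closed, and the deformation is necessary. Take $0<\alpha<1$ and
\[ M=(\C^6\setminus0)/\langle\operatorname{diag}(\alpha,\alpha^2,\alpha,\alpha^2,\alpha,\alpha^2)\rangle . \]
The generator multiplies the non-degenerate form
\[ dz_1\wedge dz_2+dz_3\wedge dz_4+dz_5\wedge dz_6+z_5\,dz_1\wedge dz_3 \]
by $\alpha^3$. The differential of this form is non-zero and primitive, so no non-zero local multiple of it is closed.

Suppose that $M$ is weakly LCHK. Then it is Einstein--Weyl. By the structure theorem of \cite{V}, its universal covering is a Ricci-flat K\"ahler cone, and the generator acts by a homothety. The valuation of this cone is proportional to the monomial valuation with weights $(1,2,1,2,1,2)$. This contradicts Theorem \ref{minimizer}, because the minimizer at a smooth point has equal weights.
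\end{example}

\begin{example}
The covering is necessary. Let $M$ be the quotient of $\C^4\setminus0$ by the scalars $1/2$ and $e^{2\pi\sqrt{-1}/3}$. It is weakly LCHK, and $c_1(M)\in H^2(M,\Z)$ has order $3$. A hypercomplex manifold has $c_1=0$ integrally. Hence no deformation of $M$ is LCHK.
\end{example}

\end{document}
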